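# Hypothesis testing against an adaptive adversary: dispersion and the logarithmic term

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the second- and third-order terms in Stein's lemma for adversarial hypothesis testing. In this model each sample is drawn from a member of a convex set, selected by an adversary who has seen the earlier samples. We consider compact convex sets on a finite alphabet whose closest pairs have full support, and show that the $\sqrt n$ term is a quantile of a two-piece normal law. For polytopes we find the optimal type II error probability up to a constant factor. The coefficient of $\log n$ is $\frac12-\kappa$, where $\kappa$ has a single-letter formula and can be any nonnegative number. We also solve the problem for a nonadaptive adversary, and so determine when, and by how much, adaptivity helps.

## I. Introduction

We study the smallest type II error probability $\beta_n(\epsilon)$ compatible with type I error probability $\epsilon$, when $n$ samples are generated adversarially from one of two convex sets $\mathcal P$, $\mathcal Q$ of distributions. Each sample may come from a different member of the true set, chosen as a function of the past.

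For two simple hypotheses $p$ and $q$, Strassen [1] showed that
$$-\log\beta_n(\epsilon)=nD(p\|q)+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\tfrac12\log n+O(1),\tag{1}$$
where $V$ is the variance of $\log(p/q)$ under $p$ and $\Phi$ is the standard normal cdf. A composite problem reduces to a simple one if it has a least favorable pair in the sense of Huber and Strassen [2], but such a pair need not exist. Fu and Shen [3] found the Stein exponent of arbitrarily varying sources, whose distributions are fixed in advance. Brandão, Harrow, Lee and Peres [4] introduced the adaptive model. They proved that its exponent is $D=\min_{p\in\mathcal P,q\in\mathcal Q}D(p\|q)$, so adaptivity is worthless at first order. Fang, Fawzi and Fawzi [5] proved a strong converse and extended the result to quantum channels. Further exponent theorems appear in [6]–[8], and finite-sample bounds for composite hypotheses in [9].

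Refined expansions are available for certain composite problems with independent samples [10], [11]. For the adaptive model, the test of [4] and Azuma's inequality give $-\log\beta_n(\epsilon)=nD+O(\sqrt n)$ under the assumptions made below. To our knowledge, the coefficient of $\sqrt n$ has not been determined.

In this paper we find that coefficient and, for polytopes, the next one:
$$-\log\beta_n(\epsilon)=nD+\sqrt n\,F^{-1}(\epsilon)+\left(\tfrac12-\kappa\right)\log n+O(1).\tag{2}$$
Here $F$ is a two-piece normal cdf and $\kappa\ge0$ is a single-letter quantity. Against a nonadaptive adversary the expansion keeps the form (1). The gain from adaptivity is therefore a factor $e^{\Theta(\sqrt n)}$ or $\Theta(n^\kappa)$ in the error probability.

The two-piece normal law is known from the optimal control of a diffusion coefficient [12], from Peng's central limit theorem [13], and from timid/bold feedback coding [14]. The limit theorem alone is too coarse for (2). Song's recent convergence rate for Lipschitz test functions [15] is $\log n/\sqrt n$. We need the exact correction at that order, for a control problem that also has a drift, with error $O(1/\sqrt n)$. We obtain it by comparing a Bellman recursion with explicit upper and lower solutions. Comparison arguments of this kind are standard for nonlinear limit theorems [16], and a related recursion is used for betting tests in [17].

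Section II defines the quantities in (2). Section III gives an exact formula for $\beta_n(\epsilon)$, which Section IV analyzes. Section V treats nonadaptive adversaries and gives examples. Logarithms are natural.

## II. The extremal log-likelihood ratio

Let $\mathcal P$ and $\mathcal Q$ be nonempty compact convex sets of distributions on a finite alphabet $\mathcal X$. Write $a=(p,q)$ for an element of $\mathcal A=\mathcal P\times\mathcal Q$. Let $\mathcal O\subset\mathcal A$ be the set of pairs that attain $D$. We assume throughout:

(i) $0<D<\infty$.

(ii) If $(p,q)\in\mathcal O$, then $p(x)>0$ for all $x$.

Both members of an optimal pair then have full support. Fix $(p^\star,q^\star)\in\mathcal O$ and put
$$\ell=\log\frac{p^\star}{q^\star},\qquad \bar\ell=\ell-D.$$
Define two affine functions of $a$:
$$y(a)=p-qe^{\ell}\in\mathbb R^{\mathcal X},\qquad \lambda(a)=\mathbb E_p\bar\ell+1-\mathbb E_qe^{\ell}.$$

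**Theorem 1.** *For every $a\in\mathcal A$ we have $\mathbb E_p\bar\ell\ge0$, $\mathbb E_qe^\ell\le1$, and*
$$D(p\|q)-D=\lambda+\sum_x\Big(p\log\frac p{p-y}-y\Big)\ge\lambda+\tfrac12|y|^2.\tag{3}$$
*Consequently $\mathcal O=\{a\in\mathcal A:\lambda=0,\ y=0\}$, and all optimal pairs have log-likelihood ratio $\ell$.*

*Proof.* The first two inequalities, also used in [4], say that the derivatives of the divergence at $(p^\star,q^\star)$ toward $p$ and toward $q$ are nonnegative. The identity follows from $p-y=qe^\ell$ and $\sum_xy=1-\mathbb E_qe^\ell$. For $v\in(0,1]$, the function $u\mapsto u\log(u/v)-u+v$ has a double zero at $v$ and second derivative at least $1$ on $(0,1]$. This gives the inequality; the case $v=0$ is trivial. ∎

Although $\ell$ is unique, its variance need not be. Set
$$V_+=\sigma_+^2=\max_{\mathcal O}\mathbb E_p\bar\ell^{\,2},\qquad V_-=\sigma_-^2=\min_{\mathcal O}\mathbb E_p\bar\ell^{\,2}.$$
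By (i), $\ell$ is not constant, so $V_->0$. Let $\mathcal O_\pm\subset\mathcal O$ be the set where $V_\pm$ is attained, and let $\mathcal P_\pm$ be its projection on $\mathcal P$.

**Definition 1 (two-piece normal law).** Let $\sigma(z)=\sigma_+$ for $z<0$ and $\sigma(z)=\sigma_-$ for $z\ge0$. Then $F$ is the cdf with density
$$f(z)=\frac{2}{(\sigma_++\sigma_-)\sqrt{2\pi}}\exp\Big(-\frac{z^2}{2\sigma^2(z)}\Big).$$

Its quantiles are
$$F^{-1}(\epsilon)=\begin{cases}\sigma_+\Phi^{-1}\Big(\frac{\sigma_++\sigma_-}{2\sigma_+}\,\epsilon\Big),&\epsilon\le\frac{\sigma_+}{\sigma_++\sigma_-},\\[2mm]-\sigma_-\Phi^{-1}\Big(\frac{\sigma_++\sigma_-}{2\sigma_-}(1-\epsilon)\Big),&\text{otherwise.}\end{cases}$$

The logarithmic term depends on the geometry of $\mathcal A$ near $\mathcal O_\pm$. Let
$$\mathcal A_0=\{a\in\mathcal A:\lambda(a)=0\},\qquad b_\pm(a)=\pm(\mathbb E_p\bar\ell^{\,2}-V_\pm).$$
For $p_0\in\mathcal P_\pm$, put $\mu(p_0)=\mathbb E_{p_0}\bar\ell^{\,3}$ and
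$$c_\pm(p_0)=\sup_{a\in\mathcal A_0,\ \theta\ge0}\Big\{\theta\big(b_\pm(a)\pm2\,\bar\ell\cdot y(a)\big)-\frac{\theta^2}2\sum_x\frac{y(a)(x)^2}{p_0(x)}\Big\}.\tag{4}$$
For polytopes, $c_\pm$ is finite and continuous (Appendix C).

**Definition 2 (adaptivity index).** Let $\mathcal P$ and $\mathcal Q$ be polytopes, and let $N$ be standard normal. Define
$$\kappa_\pm=\frac1{V_\pm}\,\mathbb E\max_{p_0\in\mathcal P_\pm}\Big\{\frac{c_\pm(p_0)}4N^2+\frac{\mu(p_0)}6(1-N^2)\Big\},\qquad \kappa=\frac{\sigma_-\kappa_++\sigma_+\kappa_-}{\sigma_++\sigma_-}.\tag{5}$$

Since $c_\pm\ge0$ and $\mathbb EN^2=1$, we have $\kappa\ge0$. If the optimal pair is unique and has variance $V$, then $\kappa=(c_++c_-)/(8V)$.

## III. A nonasymptotic formula

**Definition 3.** Let $\mathcal P_n$ be the set of distributions $\prod_{i=1}^np_{x^{i-1}}(x_i)$ on $\mathcal X^n$ with every $p_{x^{i-1}}\in\mathcal P$. Define $\mathcal Q_n$ likewise. For $0<\epsilon<1$,
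$$\beta_n(\epsilon)=\min\Big\{\max_{Q\in\mathcal Q_n}\mathbb E_QT\ :\ T\colon\mathcal X^n\to[0,1],\ \max_{P\in\mathcal P_n}\mathbb E_P[1-T]\le\epsilon\Big\}.$$

The sets $\mathcal P_n$ and $\mathcal Q_n$ are compact. They are convex, because the conditionals of a mixture are convex combinations of the conditionals of its components. In particular, randomized adversaries are covered.

**Theorem 2.** *Let $w_0(\xi)=\min\{1,e^\xi\}$ and*
$$w_{m+1}(\xi)=\max_{(p,q)\in\mathcal A}\ \sum_{x:p(x)>0}p(x)\,w_m\Big(\xi+D-\log\frac{p(x)}{q(x)}\Big),\tag{6}$$
*with $w_m(-\infty)=0$. Then*
$$\beta_n(\epsilon)=\sup_{\xi\in\mathbb R}e^{-nD-\xi}\big(w_n(\xi)-\epsilon\big).\tag{7}$$

*Proof.* Split on the first letter and choose the continuations separately. By induction,
$$w_n(\xi)=\max_{P\in\mathcal P_n,Q\in\mathcal Q_n}\sum_{x^n}\min\{P(x^n),e^{nD+\xi}Q(x^n)\}.\tag{8}$$
The convex program in Definition 3 has the strictly feasible point $T\equiv1$. Lagrange duality and the minimax theorem give
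$$\beta_n(\epsilon)=\sup_{\nu>0}\Big\{\max_{P,Q}\min_T\big(\mathbb E_QT+\nu\,\mathbb E_P[1-T]\big)-\nu\epsilon\Big\}.$$
The inner minimum is $\sum\min\{Q,\nu P\}$. Substitute $\nu=e^{-nD-\xi}$. ∎

By (8), $w_m$ is nondecreasing, and
$$0\le w_m(\xi)\le\min\{1,e^{mD+\xi}\},\qquad w_m(\xi)=1\ \text{ for }\ \xi\ge m\max\bar\ell.\tag{9}$$

## IV. Asymptotic analysis

### A. Dispersion

**Theorem 3.** *Under (i) and (ii), for every $0<\epsilon<1$,*
$$-\log\beta_n(\epsilon)=nD+\sqrt n\,F^{-1}(\epsilon)+o(\sqrt n).$$

*Proof.* Appendix B shows that $w_n(\xi)-F(\xi/\sqrt n)\to0$ uniformly in $\xi$. Lemma 2 in Appendix A converts this into the expansion. ∎

### B. The logarithmic term

We now add one assumption. It holds whenever the adversary mixes finitely many distributions.

(iii) $\mathcal P$ and $\mathcal Q$ are polytopes.

**Theorem 4.** *Under (i)–(iii),*
$$\sup_\xi\Big|w_n(\xi)-F\Big(\frac{\xi+\kappa\log n}{\sqrt n}\Big)\Big|=O(n^{-1/2}),\tag{10}$$
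*and (2) holds for every $0<\epsilon<1$.*

*Proof.* Appendix C expands the optimization in one step of (6). Appendix D uses that expansion to build upper and lower solutions that prove (10). Lemma 2 then gives (2). ∎

*Remark 1.* The source of $\kappa$ is as follows. With $m$ samples left, the adversary moves a distance of order $m^{-1/2}$ from $\mathcal O$. This changes the variance of the log-likelihood ratio at first order, but raises its mean only at second order. The net gain is of order $1/m$ nats, and these gains sum to a multiple of $\log n$. The term $\mu$ in (5) is a further gain from choosing among optimal pairs with equal variance and different skewness.

*Remark 2.* Theorem 4 needs neither uniqueness of the optimal pair nor a nonlattice condition.

## V. Nonadaptive adversaries

Define $\beta_n^{\rm na}(\epsilon)$ as in Definition 3, but allow only product distributions $p_1\times\dots\times p_n$ and $q_1\times\dots\times q_n$.

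**Theorem 5.** *Under (i)–(iii), with $z_\epsilon=\min\{\sigma_+\Phi^{-1}(\epsilon),\sigma_-\Phi^{-1}(\epsilon)\}$,*
$$-\log\beta^{\rm na}_n(\epsilon)=nD+\sqrt n\,z_\epsilon+\tfrac12\log n+O(1).$$
*The same expansion holds if the adversary is restricted to i.i.d. samples.*

*Proof.* Appendix E. ∎

**Corollary 6.** *Under (i)–(iii), for every $0<\epsilon<1$,*
$$\frac{\beta_n(\epsilon)}{\beta^{\rm na}_n(\epsilon)}=\begin{cases}e^{\Theta(\sqrt n)},&V_+>V_-,\\ \Theta(n^\kappa),&V_+=V_-.\end{cases}$$

*Proof.* If $V_+>V_-$, then $F(z)>\max_\pm\Phi(z/\sigma_\pm)$ for all $z$, so $F^{-1}(\epsilon)<z_\epsilon$. If $V_+=V_-$, the two quantiles agree. Apply Theorems 4 and 5. ∎

In the first two examples, $\mathcal X=\{-1,0,1,2\}$ and
$$p^\star=\tfrac1{16}(4,6,2,4),\qquad u=\tfrac1{16}(1,-4,5,-2),\qquad u'=\tfrac1{16}(1,-2,1,0).$$
The vector $u$ is orthogonal to $1$, $x$ and $2^{-x}$, and $u'$ is orthogonal to $1$ and $x$. In both examples, $\ell(x)=x\log2$, $D=\frac38\log2$, $\lambda\equiv0$ and $\bar\ell\cdot y\equiv0$.

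**Example 1.** Take $\mathcal P=\{p^\star+\alpha u:0\le\alpha\le1\}$ and $\mathcal Q=\{2^{-x}p(x):p\in\mathcal P\}$. Then $V_+=\frac{79}{64}\log^22$, $V_-=\frac{71}{64}\log^22$ and $\kappa=0$. Adaptivity gains a factor $e^{\Theta(\sqrt n)}$.

**Example 2.** For $0<\zeta\le1$, take
$$\mathcal P=\{p^\star+\alpha(u+\zeta u'):|\alpha|\le\tfrac14\},\qquad \mathcal Q=\{2^{-x}(p^\star+\alpha u)(x):|\alpha|\le\tfrac14\}.$$
The optimal pair is unique. Solving the two-dimensional quadratic problem (4) gives
$$\kappa=\tfrac{394}{6241}\,(\zeta^{-1}-1)^2\log^22 .$$
Thus the coefficient of $\log n$ in (2) takes every value in $(-\infty,\frac12]$.

**Example 3.** In a Bell test, $\mathcal P=\{p^\star\}$ is the law of the settings and outcomes of the honest experiment, which we take to have full support. The set $\mathcal Q$ is the local polytope. Then $D$ is the statistical strength of [18], and adaptivity is the memory loophole [19].

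Let $\Pi$ be the projection in $L^2(p^\star)$ onto the cone generated by $\{1-q/q^\star:q\in\mathcal Q,\ \mathbb E_qe^\ell=1\}$. With $V=V_+=V_-$, formula (4) gives
$$\kappa=\frac{\|\Pi\bar\ell\|^2+\|\Pi(-\bar\ell)\|^2}{4V}.$$
The cone is orthogonal to $1$ and $e^{-\ell}$, and $\mathrm{Cov}(\ell,e^{-\ell})<0$. Hence $\kappa<\frac12$, and $\kappa=0$ if $\ell$ takes only two values. Memory raises the best attainable significance level by a factor $\Theta(n^\kappa)$.

## VI. Conclusion

An adaptive adversary has no effect on the Stein exponent, but can change either of the next two terms. It changes the $\sqrt n$ term exactly when the optimal pairs have different variances. Otherwise, for polytopes, it costs the tester $\kappa\log n+O(1)$ nats. We have not treated optimal pairs without full support, or the logarithmic term for convex sets that are not polytopes.

## Appendix A. Auxiliary results

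Positive constants $c$ and $C$ may change from line to line. They depend only on $\mathcal P$, $\mathcal Q$ and, where relevant, $\epsilon$.

Choose $c_0>0$ such that the compact set $\mathcal O$ is contained in
$$\mathcal U=\{a\in\mathcal A:p(x)>c_0\text{ and }q(x)>c_0\text{ for all }x\}.$$
For $K\ge\log(1/c_0)$ and $X\sim p$, put
$$Z_a=\min\Big\{\log\frac{p(X)}{q(X)},K\Big\}-D,\qquad d(a)=\mathbb EZ_a,\quad s(a)=\mathbb EZ_a^2,\quad\mu(a)=\mathbb EZ_a^3.$$
The truncation is inactive on $\mathcal U$. Since $w_m$ is nondecreasing, (6) gives
$$\sup_{a\in\mathcal U}\mathbb E\,w_m(\xi-Z_a)\le w_{m+1}(\xi)\le\sup_{a\in\mathcal A}\mathbb E\,w_m(\xi-Z_a).\tag{11}$$

**Lemma 1.** *For $K$ large enough, the following hold on $\mathcal A$:*

1. *Each absolute moment of $Z_a$ is bounded, and $d$, $s$, $\mu$ are continuous.*
2. *$d\ge0$, with equality exactly on $\mathcal O$.*
3. *$\min s>0$.*

*Proof.* The contribution of the letter $x$ to the $j$th absolute moment is at most $p(x)(K+D+|\log p(x)|)^j$. This bound vanishes as $p(x)\to0$, which gives the first claim.

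On $\mathcal U$ we have $d=D(p\|q)-D$. On the compact set $\mathcal A\setminus\mathcal U$, the continuous functions $d$ increase with $K$ to the positive limit $D(p\|q)-D$. By compactness, one value of $K$ makes $d$ positive on that whole set.

Finally, $s(a)=0$ would imply $d(a)=0$, hence $a\in\mathcal O$ and $s(a)\ge V_-$. ∎

We fix such a $K$ from now on.

**Lemma 2.** *Let $\kappa'\in\mathbb R$ and $1\le\delta_n=o(\sqrt n)$. Suppose that*
$$\sup_\xi\Big|w_n(\xi)-F\Big(\frac{\xi+\kappa'\log n}{\sqrt n}\Big)\Big|\le\frac{\delta_n}{\sqrt n}.$$
*Then*
$$-\log\beta_n(\epsilon)=nD+\sqrt nF^{-1}(\epsilon)+(\tfrac12-\kappa')\log n+O(\delta_n).$$

*Proof.* Put $\xi_n=\sqrt nF^{-1}(\epsilon)-\kappa'\log n$. The density $f$ is bounded, and it is bounded below near $F^{-1}(\epsilon)$. Hence $w_n(\xi_n+u)-\epsilon$ is

- nonpositive for $u\le-C\delta_n$;
- at most $C(\max\{u,0\}+\delta_n)/\sqrt n$ for all $u$;
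- at least $1/\sqrt n$ at $u=C\delta_n$.

By (7), $e^{-C\delta_n}\le\sqrt n\,e^{nD+\xi_n}\beta_n(\epsilon)\le C\delta_ne^{C\delta_n}$. ∎

Both main proofs use the function
$$g(t,r)=\max_{a\in\mathcal A}\{-d(a)+t\,s(a)+r\,\mu(a)\}.$$
It satisfies $|g(t,0)|\le C|t|$ and
$$g(t,0)=V_\pm t+o(|t|)\quad\text{as }t\to0^\pm.\tag{12}$$
The lower bound in (12) follows by taking $a\in\mathcal O_\pm$. For the upper bound, a maximizer $a_t$ has $d(a_t)\le C|t|$. It therefore approaches $\mathcal O$ as $t\to0$, and $g(t,0)\le ts(a_t)$.

## Appendix B. Proof of Theorem 3

Let $F_m(\xi)=F(z)$, where $z=\xi/\sqrt m$. The function $f'=-zf/\sigma^2$ is Lipschitz on $\mathbb R$. By Taylor's theorem, uniformly in $a$ and $\xi$,
$$\mathbb EF_m(\xi-Z_a)=F(z)+\frac{f(z)}{\sqrt m}\big(-d(a)+t\,s(a)\big)+O(m^{-3/2}),\qquad t=-\frac z{2\sigma^2(z)\sqrt m}.$$
Also,
$$F_{m+1}(\xi)-F_m(\xi)=-\frac{zf(z)}{2m}+O(m^{-2})=\frac{f(z)}{\sqrt m}\,\sigma^2(z)t+O(m^{-2}).$$
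Note that $\sigma^2(z)=V_\pm$ when $\pm t>0$. By (12) and the decay of $f$, there are numbers $e_m=o(1/m)$ such that, for all $\xi$,
$$\max_{a\in\mathcal A}\mathbb EF_m(\xi-Z_a)\le F_{m+1}(\xi)+e_m,\qquad\max_{a\in\mathcal O}\mathbb EF_m(\xi-Z_a)\ge F_{m+1}(\xi)-e_m.\tag{13}$$

Fix $\delta,\alpha>0$. Choose $R>1$ with $F(-R)\le\delta$ and $F(R-1)\ge1-\delta$, and put $n_0=\lceil\alpha n\rceil$. For large $n$,
$$F_{n_0}(\xi-R\sqrt{n_0})-\delta\le w_0(\xi)\le F_{n_0}(\xi+R\sqrt{n_0})+\delta.$$
Applying (11) and (13) $n$ times gives
$$F_{n+n_0}(\xi-R\sqrt{n_0})-\delta'\le w_n(\xi)\le F_{n+n_0}(\xi+R\sqrt{n_0})+\delta',$$
where $\delta'=\delta+\sum_{m=n_0}^{n+n_0-1}e_m=\delta+o(1)$.

Let $n\to\infty$, then $\alpha\to0$, then $\delta\to0$. This proves $\sup_\xi|w_n(\xi)-F(\xi/\sqrt n)|\to0$. Lemma 2 with $\kappa'=0$ completes the proof. ∎

## Appendix C. The one-step optimization for polytopes

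Hoffman's bound [20] states the following. If an affine map $L$ has a zero in the polytope $\mathcal A$, then $\operatorname{dist}(a,\mathcal A\cap L^{-1}(0))\le C|L(a)|$ for all $a\in\mathcal A$. Fix a sign and write $b=b_\pm$. We obtain
$$\operatorname{dist}(a,\mathcal A_0)\le C\lambda,\quad\operatorname{dist}(a,\mathcal O)\le C(\lambda+|y|),\quad\operatorname{dist}(a,\mathcal O_\pm)\le C(\lambda+|y|+|b|).\tag{14}$$
Since $b\le0$ on $\mathcal O$, it follows that
$$b\le C(\lambda+|y|)\quad\text{on }\mathcal A.\tag{15}$$

**Lemma 3.** *Under (i)–(iii), $c_\pm$ is finite and continuous on $\mathcal P_\pm$. There is $\rho>0$ such that, for $0<\pm t\le\rho$ and $|r|\le\rho|t|$,*
$$g(t,r)=V_\pm t+\max_{p_0\in\mathcal P_\pm}\{c_\pm(p_0)t^2+\mu(p_0)r\}+O(|t|^3+|rt|).\tag{16}$$
*Moreover, every maximizer in $g(t,r)$ lies in $\mathcal U$ and has $d(a)\le Ct^2$.*

*Proof.* Put $\tau=|t|$. On $\mathcal U$ we have $\log(p/q)-D=\bar\ell+y/p+O(|y|^2)$, and $\mu$ is Lipschitz. Together with (3), this gives, on $\mathcal U$,
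$$d=\lambda+\frac12\sum_x\frac{y^2}p+O(|y|^3),\qquad ts=V_\pm t+\tau(b\pm2\bar\ell\cdot y)+O(\tau|y|^2).\tag{17}$$

*Attainment in (4).* The image of $\mathcal A_0$ under $a\mapsto(b,y)$ is a polytope containing $0$. The cone it generates is closed and coincides with the polytope near $0$. The number $c_\pm(p_0)$ is the supremum over this cone of
$$b\pm2\bar\ell\cdot y-\tfrac12\sum_xy^2/p_0.$$
By (15), $b\le C|y|$ on the cone. The objective is therefore negative outside a bounded set that does not depend on $p_0$. Hence $c_\pm$ is finite and continuous. Also, there is a constant $\theta_1$ such that, for each $p_0$, the supremum in (4) is attained at $\theta=\theta_1$ and some $a_1\in\mathcal A_0$.

*Lower bound.* Given $a_0=(p_0,q_0)\in\mathcal O_\pm$, take $a=(1-\theta_1\tau)a_0+\theta_1\tau a_1$. Then
$$\lambda(a)=0,\qquad (b,y)(a)=\tau\theta_1(b,y)(a_1),\qquad |a-a_0|=O(\tau).$$
By (17), the objective in $g$ at $a$ equals $V_\pm t+c_\pm(p_0)\tau^2+\mu(p_0)r+O(\tau^3+|r|\tau)$.

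*Upper bound.* Let $a$ be a maximizer. Comparison with any point of $\mathcal O$ gives $d(a)\le C\tau$, so $a\in\mathcal U$ if $\rho$ is small. Let $a_0=(p_0,q_0)$ be a nearest point of $\mathcal O_\pm$ to $a$. The objective at $a$ is at least its value at $a_0$. By (3), (14) and (17),
$$\lambda+\tfrac12|y|^2-\tau b\le C\tau|y|+C\rho\tau(\lambda+|y|+|b|).$$
By (15), $|b|\le-b+C(\lambda+|y|)$. For small $\rho$ we conclude that
$$\lambda+|y|^2+\tau|b|\le C\tau|y|.$$
Thus $|y|$, $|b|$ and $|a-a_0|$ are $O(\tau)$, while $\lambda$ and $d(a)$ are $O(\tau^2)$.

By (14), some $a'\in\mathcal A_0$ lies within $O(\tau^2)$ of $a$. Dropping the term $-\lambda$ and using (17),
$$g(t,r)\le V_\pm t+\tau\big(b(a')\pm2\bar\ell\cdot y(a')\big)-\frac12\sum_x\frac{y(a')^2}{p_0}+\mu(p_0)r+O(\tau^3+|r|\tau).$$
By (4) with $\theta=1/\tau$, the second and third terms sum to at most $c_\pm(p_0)\tau^2$. ∎

## Appendix D. Proof of Theorem 4

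Write $\langle z\rangle=1+|z|$ and $\sigma=\sigma(z)$. Let $\chi_m(z)$ be the indicator of $|z|\le m^{-1/4}$. All estimates are uniform in $a$ and $z$, for $m$ large enough.

### Step 1: a correction to the limit law

Taking the sign $+$ for $z<0$ and $-$ for $z\ge0$, define
$$k(z)=\max_{p_0\in\mathcal P_\pm}\Big\{c_\pm(p_0)\frac{z^2}{4\sigma^4}+\mu(p_0)\frac{1-z^2/\sigma^2}{6\sigma^2}\Big\}.$$
On each half-line $k$ is locally Lipschitz, with $|k|\le C\langle z\rangle^2$ and $|k'|\le C\langle z\rangle$ almost everywhere.

The measure $f\sigma^{-2}dz$ gives the two half-lines masses proportional to $1/\sigma_+$ and $1/\sigma_-$. Therefore (5) says exactly that $\int(\kappa-k)f\sigma^{-2}dz=0$. Put
$$J(z)=2\int_{-\infty}^z(\kappa-k)\frac f{\sigma^2},\qquad G(z)=f(z)\int_0^z\frac Jf.$$
Since $J(\infty)=0$, Gaussian tail bounds give $|J|\le C\langle z\rangle f$. We have $G'=J-zG/\sigma^2$, so $G'$ is Lipschitz on $\mathbb R$. On each half-line,
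$$\kappa f-\tfrac12G-\tfrac z2G'=kf+\tfrac{\sigma^2}2G'',\qquad|G^{(i)}|\le C\langle z\rangle^{2+i}f\quad(0\le i\le3).\tag{18}$$
The bound on $G'''$ holds almost everywhere, and values at $0$ are taken from the right. Define
$$A_m=F+m^{-1/2}G,\qquad M_m=-\frac{zf}{2m}+m^{-3/2}\Big(kf+\frac{\sigma^2}2G''\Big).$$

### Step 2: a function that absorbs the errors

Let $H(z)=(1+|z|^{3/2})^{-2}$. Its polynomial tails will absorb errors far from the origin. Its singular curvature at $0$ will absorb the error caused by the jump of $F'''$.

Direct differentiation shows that $H'$ is locally absolutely continuous and that

- $H\asymp\langle z\rangle^{-3}$, and $|H'|+|(zH')'|\le C\langle z\rangle^{-4}$;
- $H'\ge0$ for $z\le0$, and $-zH'/(2H)\to\frac32$ as $|z|\to\infty$;
- $H''\le C\langle z\rangle^{-5}$ for $z\neq0$, and $H''\le-|z|^{-1/2}$ for small $|z|\ne0$.

We claim that
$$\mathbb EH\Big(z-\frac{Z_a}{\sqrt m}\Big)\le H(z)-\frac{d(a)}{\sqrt m}H'(z)+\frac1m\Big(C_1\langle z\rangle^{-5}-c_1m^{1/8}\chi_m(z)\Big).\tag{19}$$
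For an increment $\delta=-Z_a/\sqrt m$, the Taylor remainder is $\delta^2\int_0^1(1-u)H''(z+u\delta)\,du$. In general, $H''(z+u\delta)\le C\langle z\rangle^{-5}\langle Z_a\rangle^5$. If $\chi_m(z)=1$ and $|Z_a|\le m^{1/4}$, then $H''(z+u\delta)\le-m^{1/8}/\sqrt2$ for almost every $u$, provided $\delta\ne0$. By Lemma 1, $\mathbb E[Z_a^2;|Z_a|\le m^{1/4}]\ge c$. This proves (19).

### Step 3: one step of the recursion

Put $R_m=m^{-2}H+m^{-3/2}\chi_m$.

**Lemma 4.** *Let $|z|\le m^{1/20}$ and $0\le\vartheta\le\frac14$. For every $a\in\mathcal A$,*
$$\mathbb EA_m\Big(z-\frac{Z_a}{\sqrt m}\Big)+\vartheta\frac{f\,d(a)}{\sqrt m}\le A_m+M_m+CR_m+C\vartheta m^{-3/2}z^2f,\tag{20}$$
*where the functions without an argument are evaluated at $z$. For some $a\in\mathcal U$ with $d(a)\le Cz^2/m$,*
$$\mathbb EA_m\Big(z-\frac{Z_a}{\sqrt m}\Big)\ge A_m+M_m-CR_m.\tag{21}$$
*If $|z|>m^{1/20}$, then (20) with $\vartheta=0$ and (21) hold for every $a$.*

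*Proof.* Set
$$\alpha=1+\frac{G'}{f\sqrt m}-\vartheta,\quad t_0=\frac{f'}{2f\sqrt m}=-\frac z{2\sigma^2\sqrt m},\quad t_1=\frac{G''}{2fm},\quad r_0=-\frac{f''}{6fm}.$$
For $|z|\le m^{1/20}$, (18) gives $\frac12\le\alpha\le\frac32$.

*Case $m^{-1/4}<|z|\le m^{1/20}$.* On the event $|Z_a|\le m^{1/4}/2$, the point $z-Z_a/\sqrt m$ stays on the same half-line as $z$. There we expand $F$ to third order and $G$ to second order. By Lemma 1 and Markov's inequality, the complementary event contributes $O(m^{-3})=O(m^{-2}H)$. The left side of (20) is therefore
$$A_m+\frac f{\sqrt m}\big[-\alpha d+(t_0+t_1)s+r_0\mu\big]+O(m^{-2}H).\tag{22}$$
In this range $|t_1|+|r_0|\le C\langle z\rangle^4/m\le Cm^{-1/4}|t_0|$, and $t_0\to0$ uniformly. So Lemma 3 applies, and the maximum of the bracket is
$$\alpha\,g\Big(\frac{t_0+t_1}\alpha,\frac{r_0}\alpha\Big)=\sigma^2(t_0+t_1)+\frac{k(z)}m+O\Big(\frac{\langle z\rangle^5}{m^{3/2}}+\frac{\vartheta z^2}m\Big).$$
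Substituting in (22) gives (20). A maximizer for $\vartheta=0$ gives (21), and it has $d\le Ct_0^2$ by Lemma 3.

*Case $|z|\le m^{-1/4}$.* Since $F''$ and $G'$ are Lipschitz, the left side of (20) is
$$A_m+\frac f{\sqrt m}[-\alpha d+t_0s]+O(m^{-3/2}).$$
By Lemma 3 with $r=0$, the maximum of the bracket is $\sigma^2t_0+O(t_0^2)$. Also $M_m=f\sigma^2t_0/\sqrt m+O(m^{-3/2})$. Both claims follow. At $z=0$, use any $a\in\mathcal O$ for (21).

*Case $|z|>m^{1/20}$.* Split according to whether $|Z_a|\le|z|/2$. Gaussian decay and Markov's inequality show that $\mathbb EA_m(z-Z_a/\sqrt m)-A_m(z)$ and $M_m(z)$ are $O(|z|^{-43})$. This is $O(m^{-2}H)$. ∎

### Step 4: upper and lower solutions

Since $\frac32-\frac35>\frac12$ and $f>0$, we can fix $B$ so large that, on $\mathbb R$,
$$\tfrac B{10}f-\tfrac35H-\tfrac z2H'-C_1\langle z\rangle^{-5}\ge\tfrac12H.\tag{23}$$
Define
$$W^\pm_m(\xi)=A_m(z)\pm m^{-3/5}H(z),\qquad z=\frac{\xi+\kappa\log m\mp Bm^{-1/10}}{\sqrt m}.$$

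Treat $m$ as a real variable, differentiate, and integrate over $[m,m+1]$. On that interval $z$ changes by $O(\langle z\rangle/m)$. Using (18) and the bounds on $H$, we get
$$W^\pm_{m+1}(\xi)-W^\pm_m(\xi)=M_m\pm m^{-8/5}\Big(\tfrac B{10}f-\tfrac35H-\tfrac z2H'\Big)+O(m^{-2}H).\tag{24}$$
Because $\frac18-\frac85>-\frac32$, for any fixed $C$ and all large $m$,
$$m^{-8/5}\big(\tfrac12H+c_1m^{1/8}\chi_m\big)\ge CR_m.\tag{25}$$
We will also use that, for $|z|\le m^{1/20}$,
$$m^{-21/10}z^2|H'|=O(m^{-2}H).\tag{26}$$

*Lower solution.* If $|z|\le m^{1/20}$, choose $a$ as in (21). Otherwise choose $a\in\mathcal O$. In both cases $m^{-11/10}d(a)|H'|=O(m^{-2}H)$, by (26) or because $d(a)=0$. Combining (19), (21) and (23)–(25) gives
$$\sup_{a\in\mathcal U}\mathbb EW_m^-(\xi-Z_a)\ge W_{m+1}^-(\xi).\tag{27}$$

*Upper solution.* We show that
$$\min\Big\{1,\sup_{a\in\mathcal A}\mathbb EW_m^+(\xi-Z_a)\Big\}\le W^+_{m+1}(\xi).\tag{28}$$
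Put $\vartheta=m^{-3/5}\max\{-H',0\}/f$. After multiplication by $m^{-3/5}$, the drift term in (19) is at most $\vartheta fd(a)/\sqrt m$.

Suppose first that $z\le0$, so that $\vartheta=0$, or that $0<z\le m^{1/20}$ and $\vartheta\le\frac14$. Then (19), (20) and (23)–(26) give $\mathbb EW^+_m(\xi-Z_a)\le W^+_{m+1}(\xi)$ for every $a$.

In the remaining cases we prove $W^+_{m+1}(\xi)\ge1$. By (24),
$$W^+_{m+1}(\xi)=F+m^{-1/2}G+m^{-3/5}H+O(m^{-1}H).$$
So it suffices to show that $1-F+m^{-1/2}|G|=o(m^{-3/5}H)$. For $z>m^{1/20}$ this follows from Gaussian decay. For $0<z\le m^{1/20}$ and $\vartheta>\frac14$, we have $f\le Cm^{-3/5}H/\langle z\rangle$. This forces $z\to\infty$ as $m\to\infty$, so $f=o(m^{-3/5}H)$. In this range $1-F+m^{-1/2}|G|\le Cf$, which completes the proof of (28).

### Step 5: starting the induction

For large $m$,
$$m^{-1/2}|G|\le\min\{F,1-F\}+\tfrac12m^{-3/5}H.$$
For $|z|\le m^{1/20}$, this follows from (18) and $f\le C\langle z\rangle\min\{F,1-F\}$. For larger $|z|$, it follows from Gaussian decay.

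Fix $m_0$ such that this bound, (27) and (28) hold for all $m\ge m_0$. Then
$$W^+_{m_0}\ge\tfrac12m_0^{-3/5}H,\qquad W^-_{m_0}\le1.$$
Since $H$ decays only polynomially, $W^+_{m_0}(\xi)\ge1$ for all large $\xi$, and $W^-_{m_0}(\xi)\le0$ for all sufficiently negative $\xi$. By (9), there is a constant $\xi_0$ such that, at $m=m_0$,
$$W^-_m(\xi-\xi_0)\le w_m(\xi)\le W^+_m(\xi+\xi_0)\quad\text{for all }\xi.\tag{29}$$
By (11), (27), (28) and $w_m\le1$, the inequalities (29) hold for every $m\ge m_0$.

The functions $f$, $G$ and $H$ are bounded. Both sides of (29) therefore differ from $F((\xi+\kappa\log m)/\sqrt m)$ by $O(m^{-1/2})$. This is (10). ∎

## Appendix E. Proof of Theorem 5

The upper bound on $-\log\beta_n^{\rm na}(\epsilon)$ is (1), applied to i.i.d. samples from a pair in $\mathcal O_+$ or $\mathcal O_-$. It remains to construct a test.

We use a net with summable weights, so that a union bound costs only a constant factor. This device is due to Tomamichel and Tan [21] and was used for channels with cost constraints by Kostina and Verdú [22]. We also use the Berry–Esseen theorem [23, Ch. XVI.5] in the following form. For $n$ independent, uniformly bounded summands with total variance at least $cn$, the cdf of the standardized sum is within $C/\sqrt n$ of $\Phi$.

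*The test.* Put $v^\star=e^\ell$ and
$$\mathcal E=\{v\in\mathbb R^{\mathcal X}:v\ge v^\star/2,\ \mathbb E_qv\le1\text{ for all }q\in\mathcal Q\}.$$
Since $q^\star$ has full support, $\mathcal E$ is a polytope, and $\log v$ is bounded on it. Choose a maximal $n^{-1/2}$-separated set in each face of $\mathcal E$, including $\mathcal E$ itself. Let $\mathcal E_n$ be the union of these sets. With $\omega(v)=\sqrt n|v-v^\star|$, a volume count gives $\sum_{v\in\mathcal E_n}e^{-\omega(v)}\le C$.

Let $L_v=\sum_i\log v(X_i)$ and $\gamma_n=nD+\sqrt nz_\epsilon-C_0$, where $C_0$ is chosen below. Decide for $\mathcal P$ if
$$L_v\ge\gamma_n+\omega(v)\quad\text{for some }v\in\mathcal E_n.$$

*Type II error.* Fix $Q=q_1\times\dots\times q_n$, $v\in\mathcal E$ and $u\ge nD/2$. Let $\tilde Q$ be the product of the distributions $\tilde q_i=q_iv/\mathbb E_{q_i}v$. Then $Q\le e^{-L_v}\tilde Q$. As in [24, Lemma 47],
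$$Q[L_v\ge u]\le e^{-u}\sum_{j\ge0}e^{-j}\,\tilde Q[u+j\le L_v<u+j+1].$$
Let $m_i$ and $s_i$ be the mean and variance of $\log v$ under $\tilde q_i$. Since $\log v$ is bounded,
$$0\le\log\mathbb E_{\tilde q_i}[1/v]\le-m_i+C_2s_i.$$
If $\sum_is_i\le nD/(4C_2)$, then $\sum_im_i\le nD/4$, and Chebyshev's inequality gives $\tilde Q[L_v\ge u]\le C/n$. Otherwise, the Berry–Esseen theorem bounds the probability of each unit interval by $C/\sqrt n$.

In both cases $Q[L_v\ge u]\le Ce^{-u}/\sqrt n$. By the union bound, the type II error is at most $Ce^{-\gamma_n}/\sqrt n$.

*Type I error.* Fix $p_1,\dots,p_n\in\mathcal P$ with average $\bar p$. Let $\bar q$ minimize $D(\bar p\|\cdot)$ over $\mathcal Q$. Put $\bar a=(\bar p,\bar q)$ and $\Delta=D(\bar p\|\bar q)-D\ge0$.

Let $\bar v=\bar p/\bar q$, with $\bar v=0$ where $\bar p=0$. The optimality of $\bar q$ gives $\mathbb E_q\bar v\le1$ for all $q\in\mathcal Q$. By Jensen's inequality, $\bar v$ maximizes $\mathbb E_{\bar p}\log v$ among nonnegative functions with this property.

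Let $\hat v$ maximize $\mathbb E_{\bar p}\log v$ over $\mathcal E$. Since $(\bar v+v^\star)/2\in\mathcal E$, concavity and Theorem 1 give
$$\mathbb E_{\bar p}\log\hat v\ge D+\Delta/2.$$
For small $\Delta$ we have $\bar a\in\mathcal U$, and $\bar v-v^\star=y(\bar a)/\bar q=O(\sqrt\Delta)$ by (3). Then $\bar v\in\mathcal E$ and $\hat v=\bar v$. As $\mathcal E$ is bounded, $|\hat v-v^\star|\le C\sqrt\Delta$ in all cases.

Choose $v\in\mathcal E_n$ within $n^{-1/2}$ of $\hat v$, in the face that contains $\hat v$ in its relative interior. The derivative of $\mathbb E_{\bar p}\log v$ along that face vanishes at $\hat v$. Hence
$$\mathbb EL_v\ge nD+\tfrac12n\Delta-C,\qquad\omega(v)\le C\sqrt{n\Delta}+1.\tag{30}$$

Let $S=\operatorname{Var}(L_v)/n$. Then
$$S=\mathbb E_{\bar p}\bar\ell^{\,2}-\frac1n\sum_i(\mathbb E_{p_i}\bar\ell)^2+O(|v-v^\star|).$$
Since $0\le\mathbb E_{p_i}\bar\ell\le C$, the average of the squares is at most $C\,\mathbb E_{\bar p}\bar\ell\le C\Delta$. By (3) and (14), $\operatorname{dist}(\bar a,\mathcal O)\le C\sqrt\Delta$. It follows that
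$$\operatorname{dist}(S,[V_-,V_+])\le C(\sqrt\Delta+n^{-1/2}).\tag{31}$$

Fix a small $\Delta_0>0$. If $\Delta\ge\Delta_0$, then (30) and Chebyshev's inequality bound the type I error by $C/n$ for large $n$.

If $\Delta<\Delta_0$, then $S\ge V_-/2$ for large $n$. By (30) and (31),
$$\gamma_n+\omega(v)-\mathbb EL_v\le\sqrt{nS}\,\Phi^{-1}(\epsilon)+C\sqrt{n\Delta}-\tfrac12n\Delta+C-C_0\le\sqrt{nS}\,\Phi^{-1}(\epsilon)+C_3-C_0.$$
By the Berry–Esseen theorem, the type I error is at most
$$\Phi\Big(\Phi^{-1}(\epsilon)-\frac{C_0-C_3}{\sqrt{nS}}\Big)+\frac C{\sqrt n}.$$
For a large enough constant $C_0$, this is at most $\epsilon$ for all large $n$. ∎
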